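\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Scattering and its failure for emNLS]{Scattering and Its Failure Below the Ground State\\ for the Electromagnetic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove scattering below the ground state for the focusing intercritical electromagnetic nonlinear Schr\"odinger equation (emNLS) in dimensions $3$ and higher, under an explicit bound of order $\sqrt{s_c}$ on the trapping component of the magnetic field. Conversely, when the critical exponent $s_c$ is small, every nonzero smooth localized magnetic field supports a standing wave strictly below the ground state as soon as its strength exceeds a multiple of $\sqrt{s_c}$.
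\end{abstract}

\maketitle

\section{Introduction}
This article concerns the long time behavior of the focusing electromagnetic nonlinear Schr\"odinger equation (emNLS). We ask whether the ground state of the standard NLS equation remains the threshold for scattering when a decaying magnetic field is switched on.

The standard equation is
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad (x,t)\in\R^n\times\R .
\end{equation}
Its flow preserves the mass $M(u)=\norm u_2^2$ and the energy $E[u]=\frac12\norm{\nabla u}_2^2-\frac1{p+1}\norm u_{p+1}^{p+1}$. We always take $n\ge3$ and assume that the critical exponent $s_c=\frac n2-\frac2{p-1}$ lies in $(0,1)$. Let $u_Q$ be the ground state soliton of \eqref{NLS}. After it is rescaled to have mass $m$, its kinetic energy and its energy are
\[
K_*(m)=\norm{\nabla u_Q}_2^2\Big(\frac{M(u_Q)}m\Big)^{\frac{1-s_c}{s_c}},\qquad
E_*(m)=E[u_Q]\Big(\frac{M(u_Q)}m\Big)^{\frac{1-s_c}{s_c}} .
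\]
The following dichotomy originates in the work of Holmer and Roudenko.

\begin{thm}\cite{HR07,HR08,DHR,FXC,AN}\label{free}
Let $u_0\in H^1(\R^n)$ have mass $m>0$ and energy $E[u_0]<E_*(m)$, and let $u$ be the corresponding solution of \eqref{NLS}.
\begin{itemize}
\item If $\norm{\nabla u_0}_2^2<K_*(m)$, then $u$ is global and scatters in $H^1$ as $t\to\pm\infty$.
\item If $\norm{\nabla u_0}_2^2>K_*(m)$ and $|x|u_0\in L^2$, then $u$ blows up in finite time.
\end{itemize}
\end{thm}

Blow-up for emNLS was studied by Gon\c calves Ribeiro \cite{GR}, Garc\'ia \cite{Ga}, Kieffer and Loss \cite{KL}, and Dinh \cite{Di}, for fields that are constant or have no trapping component. Czubak, Miller and Roudenko \cite{CMR} carried the global existence and blow-up statements of Theorem \ref{free} over to non-constant fields, the second under a smallness condition on the trapping component. They did not address the asymptotic behavior of their global solutions. The large data scattering results we know of for decaying magnetic fields concern defocusing equations \cite{CCL,CD,FGLV,FMSWZ}. For focusing equations with a purely electric potential, see for example \cite{Ho,KMVZ}.

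Our first goal is to supply the missing scattering statement. The second is to show that, unlike global existence, it is false without a restriction on the field. The failure is not confined to specially designed examples. Close to the mass-critical power it occurs for every nonzero smooth localized field, even though the linear flow satisfies global Strichartz estimates and the field only raises the energy of a given density. The positive and the negative results meet at field strengths of order $\sqrt{s_c}$.

\subsection{Main Results}
Given real potentials $A_0$ and $A=(A_1,\dots,A_n)$ on $\R^n$, set $D_j=\partial_j+iA_j$, $\nabla_A=(D_1,\dots,D_n)$, $\Delta_A=D_jD_j$ and $H=-\Delta_A+A_0$. The equation is
\begin{equation}\label{emNLS}
i\partial_tu-Hu=-|u|^{p-1}u,\qquad u(0)=u_0,
\end{equation}
and its energy is
\[
E_A[u]=\frac12\norm{\nabla_Au}_2^2+\frac12\int A_0|u|^2dx-\frac1{p+1}\norm u_{p+1}^{p+1}.
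\]
The magnetic field and its \emph{trapping component} \cite{FV} are
\[
F_{jk}=\partial_jA_k-\partial_kA_j,\qquad (B_\tau)_k=\frac{x_j}{|x|}F_{jk}.
\]
We write $|F|=\max_{j,k}|F_{jk}|$ and $|\nabla F|=\max_{j,k}|\nabla F_{jk}|$. The potentials are called \emph{short range} if they belong to $C^1(\R^n)$ and
\begin{equation}\label{SR}
\int_1^\infty\sup_{|x|\ge\rho}|A(x)|\,d\rho<\infty,\qquad \lim_{|x|\to\infty}|x|^2\big(|\nabla\cdot A|+|A_0|\big)=0 .
\end{equation}
This places no restriction on their size. The energy space is then $H^1(\R^n)$. A global solution \emph{scatters} if there are $u_\pm\in H^1$ with $\norm{u(t)-e^{-itH}u_\pm}_{H^1}\to0$ as $t\to\pm\infty$. Following \cite{CMR}, we denote by
\[
\mathcal R_1=\big\{u\in H^1\setminus\{0\}:\ E_A[u]<E_*(M(u)),\ \norm{\nabla_Au}_2^2<K_*(M(u))\big\}
\]
the analog of the scattering region in Theorem \ref{free}.

\begin{thm}\label{main}
Let $n\ge3$ and $0<s_c<1$, and let $A,A_0$ be short range with $A_0\ge0$ and $x\cdot\nabla A_0\le0$.
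\begin{itemize}
\item[(i)] If
\begin{equation}\label{trap}
\norm{|x|^2B_\tau}_\infty<C_\tau:=\frac{n-2}2\sqrt{\min\{s_c(p-1),2\}},
\end{equation}
then every solution with data in $\mathcal R_1$ is global and scatters.
\item[(ii)] If $|x|B_\tau$ is bounded, of any size, then there is $m_0>0$ such that every solution with data in $\mathcal R_1$ and mass at most $m_0$ is global and scatters.
\end{itemize}
\end{thm}

\begin{remark}
The explicit constant in the blow-up theorem of \cite{CMR} is at most $\frac{n-2}8s_c(p-1)$, which is less than $C_\tau$. Hence, for short range magnetic potentials obeying their bound, both halves of Theorem \ref{free} hold. For the cubic equation in three dimensions $C_\tau=\frac12$. Part (ii) is not a small data result, since the data may come arbitrarily close to the threshold.
\end{remark}

An electric potential with no sign condition can be included if the threshold is lowered, in the way that \cite{CMR} lowers it for global existence.

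\begin{thm}\label{main2}
Let $n\ge3$ and $0<s_c<1$, and let $A,A_0$ be short range. Suppose that
\[
\int(A_0)_-|v|^2dx\le a_0\norm{\nabla v}_2^2,\qquad \int(x\cdot\nabla A_0)_+|v|^2dx\le a_1\norm{\nabla v}_2^2\qquad\text{for all }v\in H^1,
\]
and that
\[
a:=\max\Big\{a_0,\ \frac{a_1}2+\frac{\norm{|x|^2B_\tau}_\infty^2}{(n-2)^2}\Big\}<1 .
\]
If $u_0\in H^1$ has mass $m>0$ and
\[
E_A[u_0]<(1-a)^{1+\frac2{s_c(p-1)}}E_*(m),\qquad \norm{\nabla_Au_0}_2^2<(1-a)^{\frac2{s_c(p-1)}}K_*(m),
\]
then the solution is global and scatters.
\end{thm}

We turn to the negative results, which concern the purely magnetic equation.

\begin{thm}\label{main3}
For each $n\ge3$ there is $c_n>0$ with the following property. Let $A_0=0$, and let $A\in C^2$ be short range, with $F\not\equiv0$ and $\nabla F$ bounded. If
\begin{equation}\label{strong}
0<\sqrt{s_c}\le c_n\min\Big\{1,\frac{\norm F_\infty^3}{\norm{\nabla F}_\infty^2}\Big\},
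\end{equation}
then \eqref{emNLS} has a standing wave $e^{i\omega t}\phi(x)$ with $\omega\ge0$, $\phi\in\mathcal R_1$ and $E_A[\phi]\le\frac12E_*(M(\phi))$. In particular, scattering below the ground state fails.
\end{thm}

The right side of \eqref{strong} is invariant under scaling, translations and changes of gauge. Applying Theorems \ref{main} and \ref{main3} to multiples of a fixed potential gives the following.

\begin{cor}\label{cor}
Let $A$ be as in Theorem \ref{main3}, with $|x|^2B_\tau$ bounded. There are $c,C>0$, depending only on $n$ and $A$, such that for $0<s_c\le c_n^2$ the equation with magnetic potential $\mu A$ behaves as follows.
\begin{itemize}
\item If $|\mu|\le c\sqrt{s_c}$, then all solutions with data in $\mathcal R_1$ scatter.
\item If $|\mu|\ge C\sqrt{s_c}$, then $\mathcal R_1$ contains a standing wave.
\end{itemize}
Thus the constant in \eqref{trap} has the optimal order as $s_c\to0$.
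\end{cor}

If the field forms a well, scattering fails on an open set of data.

\begin{thm}\label{main4}
Let $A_0=0$, and let $A\in C^2$ be short range with $\nabla F$ bounded. Suppose $F$ vanishes at some point of a bounded open set $\Omega$ and at no point of $\partial\Omega$. If $s_c>0$ is small enough, there is a nonempty open set $\mathcal U\subset\mathcal R_1$ such that every solution with data in $\mathcal U$ keeps more than half of its mass in $\Omega$ for all $t\in\R$.
\end{thm}

\begin{remark}
Standing waves have been constructed before for decaying magnetic fields at a fixed frequency \cite{DT}, and for decaying nonnegative electric potentials at a fixed mass \cite{BMRV}. Those min-max levels lie \emph{above} the level of $u_Q$. The point of Theorem \ref{main3} is that the wave lies below it.
\end{remark}

\begin{remark}
We do not treat singular potentials, which \cite{CMR} allows when a local theory is available. Nor do we decide whether scattering holds for large fields and arbitrary mass when $s_c$ is not small.
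\end{remark}

Section \ref{S2} collects notation and known facts. Section \ref{S3} contains the main lemmas, the first two of which are inequalities for the remainder in Kato's inequality. Theorems \ref{main} and \ref{main2} are proved in Section \ref{S4}, and Theorems \ref{main3} and \ref{main4} in Section \ref{S5}. Appendix \ref{app} verifies the Strichartz estimates and gives examples of potentials.

\section{Preliminaries}\label{S2}

\subsection{Kato's and Hardy's Inequalities}
We abbreviate
\[
K(u)=\norm{\nabla_Au}_2^2,\qquad K_0(u)=\norm{\nabla|u|}_2^2,\qquad R(u)=K(u)-K_0(u),\qquad N(u)=\tfrac2{p+1}\norm u_{p+1}^{p+1},
\]
and drop the argument $u$ when it is clear. On $\{u\ne0\}$ we have
\begin{equation}\label{rem}
\frac{\bar u}{|u|}\nabla_Au=\nabla|u|+ib\quad\text{with $b$ real},\qquad\text{and}\qquad R=\int_{u\neq0}|b|^2dx .
\end{equation}
This is the remainder identity for Kato's inequality from \cite[Lemma 3.1]{CMR}. The current is $\mathbf j=\im(\bar u\nabla_Au)=|u|b$. Hardy's inequality, applied to $|u|$, reads
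\begin{equation}\label{hardy}
\norm{|x|^{-1}u}_2\le\tfrac2{n-2}\sqrt{K_0}.
\end{equation}

\subsection{Gagliardo--Nirenberg Inequality}
Put
\[
\sigma=\frac{s_c(p-1)}2,\qquad \gamma=1+\sigma=\frac{n(p-1)}4,\qquad \nu=\frac{(1-s_c)(p-1)}2 .
\]
The quotient $G_p(v)=\norm v_{p+1}^{p+1}\norm{\nabla v}_2^{-2\gamma}\norm v_2^{-2\nu}$ is maximized by $u_Q$, and $\norm{\nabla u_Q}_2^2=\gamma N(u_Q)$; see \cite{We}. Therefore $E_*=\frac\sigma{2\gamma}K_*$, and for all $m>0$ and $u\in H^1$,
\begin{equation}\label{GN}
\gamma N\le\Big(\frac Mm\Big)^\nu K_0\Big(\frac{K_0}{K_*(m)}\Big)^\sigma .
\end{equation}
Note that $K_*(m)$ is a constant multiple of $m^{-\nu/\sigma}$.

\subsection{Strichartz Estimates and Local Theory}
From now on the potentials are short range, and $a\in[0,1)$ is a number such that
\begin{equation}\label{a}
\int(A_0)_-|v|^2dx\le a\norm{\nabla v}_2^2\qquad\text{for all }v\in H^1 .
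\end{equation}
We take $a=0$ except in Theorem \ref{main2}. Let $f(u)=|u|^{p-1}u$, $r=p+1$ and $q=r/\gamma$. The pair $(q,r)$ is admissible and $2<q<r$. Let
\[
S(I)=L^q(I;L^r),\qquad S'(I)=L^{q'}(I;L^{r'}),\qquad \mathcal D_Hg(t)=i\int_0^te^{-i(t-s)H}g(s)\,ds,
\]
where $I=\R$ if no interval is indicated. By \cite{MMT} (see Appendix \ref{app}),
\begin{equation}\label{str}
\norm{e^{-itH}v+\mathcal D_Hg}_{S\cap L^\infty L^2}\lesssim\norm v_2+\norm g_{S'} .
\end{equation}
H\"older's inequality gives, on any time interval,
\begin{equation}\label{holder}
\norm{|v|^{p-1}w}_{S'}\le\norm v_{L^\infty L^r}^{r-q}\norm v_S^{q-2}\norm w_S .
\end{equation}
We will not need Strichartz estimates for derivatives.

Estimate \eqref{str} implies uniqueness of bounded $H^1$ solutions. The energy method (\cite[Chapter 3]{Caz}, \cite{OSY}) then gives local wellposedness of \eqref{emNLS} in $H^1$, including conservation of $M$ and $E_A$, continuous dependence, and the blow-up alternative.

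A linear or nonlinear solution that is bounded in $H^1$ is Lipschitz in time with values in $H^{-1}$, hence uniformly continuous with values in $L^r$. So if it belongs to $S$, it tends to zero in $L^r$ as $t\to\pm\infty$. In particular, solutions that scatter tend to zero in $L^r$.

\subsection{Invariant Sets}
Let $K_a=(1-a)^{1/\sigma}K_*$ and $E_a=(1-a)^{1+1/\sigma}E_*$. If $M(u)\le m$ and $K(u)\le K_a(m)$, then \eqref{GN} and \eqref{a} give
\begin{equation}\label{coer}
2E_A[u]\ge R+(1-a)\frac\sigma\gamma K_0,\qquad\text{and so}\qquad \frac{K(u)}{K_a(m)}\le\frac{E_A[u]}{E_a(m)} .
\end{equation}
For $0<e<E_a(m)$ define the closed set
\[
\W=\W(m,e)=\{u\in H^1:\ M(u)\le m,\ E_A[u]\le e,\ K(u)\le K_a(m)\}.
\]
By \eqref{coer}, $K$ stays away from $K_a(m)$ on $\W$. As in \cite{HR07,CMR}, solutions with data in $\W$ therefore remain in $\W$ and are global. By \eqref{GN} there is also $\delta=\delta(m,e)>0$ such that
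\begin{equation}\label{gap}
K-\gamma N\ge(a+\delta)K_0+R\qquad\text{on }\W .
\end{equation}
The data in Theorems \ref{main} and \ref{main2} belong to $\W(M(u_0),E_A[u_0])$.

\subsection{Localized Virial Identity}
For a real vector field $X\in C_c^\infty$, solutions of \eqref{emNLS} satisfy the momentum identity (see \cite{FV,CCL})
\begin{align*}
\frac d{dt}\int X\cdot\mathbf j\,dx=\int\Big[&2\partial_kX_j\re(\overline{D_ju}D_ku)-\frac12(\Delta\nabla\cdot X)|u|^2-\frac{p-1}{p+1}(\nabla\cdot X)|u|^{p+1}\\
&-(X\cdot\nabla A_0)|u|^2-2X_jF_{jk}\mathbf j_k\Big]dx .
\end{align*}
It is a direct computation for $H^2$ data, whose regularity persists by Kato's argument of differentiating in time \cite[Chapters 4, 5]{Caz}. It extends to $H^1$ data by continuous dependence.

Take $X=x\chi(x/\rho)$, where $\rho\ge1$ and $0\le\chi\le1$ is a cutoff equal to $1$ on the unit ball, and let $\mathcal V_\rho=\frac12\int X\cdot\mathbf j\,dx$. Using \eqref{rem} in the last term, we obtain
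\begin{equation}\label{virial}
\mathcal V_\rho'(t)\ge Z(u)-C\int_{|x|>\rho}\big(|\nabla_Au|^2+|u|^2+|u|^{p+1}\big)dx,
\end{equation}
where
\[
Z(u)=K-\gamma N-\frac12\int(x\cdot\nabla A_0)_+|u|^2dx-\norm{|x|B_\tau u}_2\sqrt R .
\]

\section{Main Lemmas}\label{S3}

\subsection{Two Inequalities for the Kato Remainder}
The main term $K-\gamma N$ of $Z$ degenerates near the ground state. The first lemma shows that it still dominates the trapping term. The idea of bounding $R$ by means of the energy constraint is taken from \cite{CMR}, where it is used on the blow-up side.

\begin{lemma}[Virial Coercivity]\label{Lvir}
If $M\le m$, $K\le K_*(m)$ and $K-N\le2E_*(m)$, then
\[
K-\gamma N\ge\big(2\min\{\sigma,1\}K_0R+R^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $u\ne0$. Let $z=K_0/K_*\in(0,1]$, $s=R/K_*$ and $d=1-z^\sigma$. By \eqref{GN} we have $K-\gamma N\ge K_*(zd+s)$ and $z+s-z^\gamma/\gamma\le1-1/\gamma$. The latter says
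\[
s\le\int_z^1(1-t^\sigma)\,dt .
\]
Since $(zd+s)^2=z(zd^2+2ds)+s^2$, it suffices to show $zd^2+2ds\ge2\min\{\sigma,1\}s$.

If $\sigma\le1$, convexity of $1-t^\sigma$ gives $d\ge\sigma(1-z)$ and $2s\le(1-z)d$. Hence $d^2\ge2\sigma s$, and
\[
zd^2+2ds\ge2\sigma zs+2\sigma(1-z)s=2\sigma s .
\]
If $\sigma\ge1$, then $s\le z^{1-\sigma}\int_z^1(1-t^\sigma)t^{\sigma-1}dt=z^{1-\sigma}d^2/(2\sigma)$. Hence $zd^2\ge2z^\sigma s=2(1-d)s$, as needed.
\end{proof}

The second lemma bounds $R$ from below. It refines the commutator estimate $|\int F_{jk}|u|^2dx|\le K$ of \cite{AHS}.

\begin{lemma}[Flux Bound]\label{Lflux}
If $g$ is real, Lipschitz and compactly supported, then for all $u\in H^1$,
\[
\Big|\int gF_{jk}|u|^2dx\Big|\le\big(2\norm g_\infty\sqrt{K_0}+\norm{\nabla g}_\infty\sqrt M\big)\sqrt R .
\]
\end{lemma}

\begin{proof}
For smooth $u$, the relation $[D_j,D_k]=iF_{jk}$ gives $\partial_j\mathbf j_k-\partial_k\mathbf j_j=2\im(\overline{D_ju}D_ku)+F_{jk}|u|^2$. Integrate against $g$, extend to $u\in H^1$ by density, and insert \eqref{rem}. The result is
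\[
\int gF_{jk}|u|^2dx=-\int|u|(b_k\partial_jg-b_j\partial_kg)\,dx-2\int g\,(b_k\partial_j|u|-b_j\partial_k|u|)\,dx .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Perturbation Lemmas}

\begin{lemma}\label{Lsmall}
There are $\eta,C>0$, independent of $m$, such that a solution with $M(u)\le m$ and $N(u(t))\le\eta K_*(m)$ on an interval $I$ satisfies $\norm u_{S(I)}\le C\sqrt m$.
\end{lemma}

\begin{proof}
We have $(r-q)/r=\sigma/\gamma$ and $q-2=2\nu/\gamma$, so $K_*(m)^{(r-q)/r}m^{(q-2)/2}$ does not depend on $m$. For compact $I'\subset I$, \eqref{str} and \eqref{holder} show that $Y=m^{-1/2}\norm u_{S(I')}$ satisfies $Y\le C+C\eta^{\sigma/\gamma}Y^{q-1}$. A continuity argument gives the claim.
\end{proof}

Applied with zero potentials, this shows that the scattering solutions of Theorem \ref{free} belong to $S$.

\begin{lemma}[Stability]\label{Lstab}
Given $L>0$ there are $\varepsilon_0,C>0$ with the following property. Let $u$ solve \eqref{emNLS} on an interval $I\ni0$, and suppose $\norm u_{L^\infty L^r}+\norm v_{L^\infty L^r}+\norm v_{S(I)}\le L$. If
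\[
\varepsilon:=\norm{v-e^{-itH}u(0)-\mathcal D_Hf(v)}_{S(I)}\le\varepsilon_0,
\]
then $\norm{u-v}_{S(I)}+\norm{f(u)-f(v)}_{S'(I)}\le C\varepsilon$.
\end{lemma}

\begin{proof}
Let $w=u-v$. By \eqref{holder}, on any subinterval $\norm{f(u)-f(v)}_{S'}\lesssim_L(\norm v_S^{q-2}+\norm w_S^{q-2})\norm w_S$. Divide $I\cap[0,\infty)$ into $O_L(1)$ consecutive intervals $I_j$ on which $\norm v_S$ is small. On a compact initial segment $I'$ of $I_j$, \eqref{str} gives
\[
\norm w_{S(I')}\le\varepsilon+C\sum_{i<j}\norm{f(u)-f(v)}_{S'(I_i)}+\frac12\norm w_{S(I')}+C\norm w_{S(I')}^{q-1}.
\]
Since $q>2$, the claim follows by continuity and induction on $j$. Negative times are treated in the same way.
\end{proof}

\subsection{Profiles Far From the Field}
For a sequence of points $x_k$ we write $T_kv=v(\cdot-x_k)$.

\begin{lemma}\label{Lfar}
If $|x_k|\to\infty$, then for all $\phi\in L^2$ and $g\in S'$,
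\[
\norm{(e^{-itH}-e^{it\Delta})T_k\phi}_S+\norm{(\mathcal D_H-\mathcal D_{-\Delta})T_kg}_S\to0 .
\]
\end{lemma}

\begin{proof}
We use Cook's method. It suffices to argue along a subsequence on which $x_k/|x_k|\to\vartheta$. By \eqref{str} and density, we may assume $\hat\phi\in C_c^\infty(\R^n\setminus\R\vartheta)$. Let $\rho=|x_k|+|t|$. There is $c>0$ such that $|x_k+2t\xi|\ge2c\rho$ for large $k$, all $t\in\R$ and all $\xi\in\operatorname{supp}\hat\phi$. By nonstationary phase, $e^{it\Delta}T_k\phi$ and its gradient are $O(\rho^{-\infty})$ on $\{|x|\le c\rho\}$. Consequently
\[
\norm{(H+\Delta)e^{it\Delta}T_k\phi}_2\lesssim\rho^{-2}+\sup_{|x|\ge c\rho}|A(x)| .
\]
By \eqref{SR}, the integral of the right side over $t\in\R$ tends to zero. Duhamel's formula, Minkowski's inequality and \eqref{str} give the first limit.

For the second we may assume, by density and linearity, that $g(t,x)=h(t)\phi(x)$ with $h,\phi\in C_c^\infty$. Minkowski's inequality then bounds the second norm by $\norm h_1$ times the first.
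\end{proof}

\begin{lemma}[Splitting]\label{Lsplit}
Let $v_k\in\W$ and $\liminf N(v_k)>0$. Along a subsequence there are $\phi\ne0$ and points $x_k$, with either $x_k\equiv0$ or $|x_k|\to\infty$, such that $T_k^{-1}v_k\rightharpoonup\phi$ in $H^1$. The remainder $\psi_k=v_k-T_k\phi$ satisfies
\begin{equation}\label{dec}
G(v_k)=G(T_k\phi)+G(\psi_k)+o(1)\qquad\text{for }G=M,\ K,\ E_A .
\end{equation}
For large $k$ we have $\psi_k\in\W$, and \eqref{coer} holds for $T_k\phi$. In particular, all three values of $G$ in \eqref{dec} are nonnegative.
\end{lemma}

\begin{proof}
The existence of $\phi$ is the vanishing lemma of Lions \cite[Lemma 1.21]{Wi}. The quadratic terms in \eqref{dec} split by weak convergence and the decay of $A,A_0$, and $N$ splits by the Brezis--Lieb lemma \cite[Lemma 1.32]{Wi}. Since $K(v_k)$ stays away from $K_a(m)$ and $M(\phi)>0$, both pieces have $M\le m$ and $K\le K_a(m)$ for large $k$. Thus \eqref{coer} applies to them. It gives $E_A[T_k\phi]\gtrsim K_0(\phi)>0$, and so $E_A[\psi_k]\le e$ for large $k$.
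\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{S4}
We follow the scheme of Kenig and Merle \cite{KM}, handling distant profiles with Theorem \ref{free} as in \cite{Ho,KMVZ}. It will be enough to remove a single profile at a fixed time. Fix $\W=\W(m,e)$.

\subsection{Reduction to a Spacetime Bound}
The next lemma passes from $L^2$ to $H^1$ by conservation of energy, as in \cite{GV}.

\begin{lemma}\label{Lscat}
A solution $u$ in $\W$ with $\norm u_S<\infty$ scatters.
\end{lemma}

\begin{proof}
We consider $t\to+\infty$. By \eqref{str} and \eqref{holder}, $e^{itH}u(t)$ converges in $L^2$ to some $u_+$. It is bounded in $H^1$, so it also converges weakly there. Since $N(u(t))\to0$, we have $\langle Hu(t),u(t)\rangle\to2E_A[u]$, and hence $\langle Hu_+,u_+\rangle\le2E_A[u]$. Strong convergence in $H^1$ will follow from the opposite inequality.

Let $u^T$ be the solution with $u^T(T)=e^{-iTH}u_+$. This function has mass at most $m$, energy at most $\frac12\langle Hu_+,u_+\rangle\le e$, and $K\le2e/(1-a)<K_a(m)$. So it lies in $\W$. Lemma \ref{Lstab}, started at time $T$ with $v=u$, and \eqref{str} show that $u^T(0)\to u(0)$ in $L^2$ as $T\to\infty$. The convergence is then strong in $L^r$ and weak in $H^1$. Therefore
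\[
E_A[u]\le\liminf_{T\to\infty}E_A[u^T]\le\tfrac12\langle Hu_+,u_+\rangle .\qedhere
\]
\end{proof}

\subsection{The Critical Solution}

\begin{lemma}\label{Lcrit}
Suppose some solution in $\W$ does not belong to $S$. Then there are a solution $u$ in $\W$ and a half-line $I$ such that $\{u(t):t\in I\}$ is precompact in $H^1$ and
\begin{equation}\label{low}
K(u(t))\ge c_0K_*(m)\qquad\text{for all }t,
\end{equation}
where $c_0>0$ does not depend on $m$ or $e$.
\end{lemma}

\begin{proof}
Write $\mathcal L=E_A+M$. Let $L_c$ be the supremum of all $L$ for which the solutions in $\W$ with $\mathcal L\le L$ form a bounded subset of $S$. By assumption $L_c<\infty$.

\smallskip\noindent\textbf{Step 1.} \emph{Let $u_k$ be solutions in $\W$ with $\limsup\mathcal L(u_k)\le L_c$, $N(u_k(0))\ge\eta K_*(m)$ and $\norm{u_k}_S\to\infty$, where infinite norms are allowed. Then a subsequence of $u_k(0)$ converges in $H^1$.}

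Decompose $u_k(0)=T_k\phi+\psi_k$ by Lemma \ref{Lsplit}. Since $\limsup\mathcal L(\psi_k)\le L_c-M(\phi)$, the solutions $w_k$ with data $\psi_k$ are bounded in $S$. If $x_k\equiv0$ and $\liminf\norm{\psi_k}_{H^1}=0$, we are done. Otherwise we define $U\in S\cap L^\infty H^1$ with $U(0)=\phi$ as follows.
\begin{itemize}
\item If $x_k\equiv0$ and $\liminf\norm{\psi_k}_{H^1}>0$, then $\phi\in\W$ and $\mathcal L(\phi)<L_c$ by \eqref{dec} and \eqref{coer}. Let $U$ solve \eqref{emNLS}.
\item If $|x_k|\to\infty$, then \eqref{dec} gives $M(\phi)\le m$, $E[\phi]\le e<E_*(m)$ and $\norm{\nabla\phi}_2^2<K_*(m)$. Since $E_*$ and $K_*$ are decreasing, Theorem \ref{free} applies to $\phi$. Let $U$ solve \eqref{NLS}.
\end{itemize}
In both cases, by Lemma \ref{Lfar} in the second,
\begin{equation}\label{err1}
\norm{T_kU-e^{-itH}T_k\phi-\mathcal D_Hf(T_kU)}_S\to0 .
\end{equation}

The functions $\tilde w_k=T_k^{-1}w_k$ are bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$, hence precompact in $C_{loc}(\R;L^r_{loc})$. Any limit is a weak $H^1$ solution of \eqref{emNLS} or \eqref{NLS} with zero data, and it vanishes by conservation of mass. So $\norm{1_\Sigma\tilde w_k}_S\to0$ for each compact $\Sigma\subset\R^{n+1}$. We now use
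\[
|f(U+\tilde w_k)-f(U)-f(\tilde w_k)|\lesssim|U|^{p-1}|\tilde w_k|+|\tilde w_k|^{p-1}|U| .
\]
Choose $\Sigma$ so that $\norm{1_{\Sigma^c}U}_S$ is small, and apply \eqref{holder} separately on $\Sigma$ and $\Sigma^c$. This shows that the left side tends to zero in $S'$. Together with \eqref{err1}, it allows us to apply Lemma \ref{Lstab} to $u_k$ and $v=T_kU+w_k$. Then $\norm{u_k}_S$ is bounded, a contradiction.

\smallskip\noindent\textbf{Step 2.} Choose solutions $u_k$ in $\W$ with $\mathcal L(u_k)\le L_c+1/k$ and $\norm{u_k}_S\ge k$. By Lemma \ref{Lsmall} and a translation in time, we may assume $N(u_k(0))\ge\eta K_*(m)$. Let $u$ be the solution whose data is the limit given by Step 1. Then $\mathcal L(u)\le L_c$, and $\norm u_S=\infty$ by Lemma \ref{Lstab}.

By \eqref{gap}, $K(u(0))\ge\eta K_*(m)$, so $E_A[u]\gtrsim K_*(m)$ by \eqref{coer}. On the other hand, $E_A\lesssim K$ by \eqref{SR} and \eqref{hardy}. The constants do not depend on $m$ or $e$, and \eqref{low} follows.

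\smallskip\noindent\textbf{Step 3.} Suppose that $\norm u_{S(I)}=\infty$ for $I=[0,\infty)$; the other half-line is treated in the same way. The closed set $\mathcal T=\{t\ge0:N(u(t))\ge\eta K_*(m)\}$ contains $0$, and it is unbounded by Lemma \ref{Lsmall}. By Step 1, $\{u(t):t\in\mathcal T\}$ is precompact. By continuous dependence, it remains to show that the components of $I\setminus\mathcal T$ have bounded length.

If not, let $t_k\in\mathcal T$ be left endpoints of components whose lengths tend to infinity. We may assume that $u(t_k)$ converges. The solution $v$ issuing from the limit has $N(v(t))\le\eta K_*(m)$ for all $t\ge0$, so $v\in S(I)$ by Lemma \ref{Lsmall}. Lemma \ref{Lstab} then gives $u\in S([t_k,\infty))$ for large $k$, which is false.
\end{proof}

\subsection{Rigidity}
If either theorem fails, Lemmas \ref{Lscat} and \ref{Lcrit} produce a solution $u$ as above, with $m\le m_0$ in the case of Theorem \ref{main}(ii). We claim that
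\begin{equation}\label{Z}
Z(u(t))\ge cK(u(t))\qquad\text{for some $c>0$ and all $t$.}
\end{equation}
Granting this, \eqref{virial}, \eqref{low} and precompactness give $\inf_I\mathcal V_\rho'>0$ for large $\rho$. This is impossible, because $|\mathcal V_\rho|\lesssim\rho\sqrt{MK}$ is bounded.

In Theorem \ref{main} the electric term of $Z$ vanishes, and Lemma \ref{Lvir} applies because $A_0\ge0$. In case (i), that lemma and \eqref{hardy} give
\[
\norm{|x|B_\tau u}_2\sqrt R\le\frac{2\norm{|x|^2B_\tau}_\infty}{n-2}\sqrt{K_0R}\le\frac{\norm{|x|^2B_\tau}_\infty}{C_\tau}(K-\gamma N).
\]
In case (ii), Lemma \ref{Lvir} gives $(K-\gamma N)^2\ge\min\{2\sigma,1\}KR$. By \eqref{low},
\[
\norm{|x|B_\tau u}_2\sqrt R\le\norm{|x|B_\tau}_\infty\Big(\frac m{c_0K_*(m)}\Big)^{1/2}\sqrt{KR}\le\frac12(K-\gamma N)
\]
if $m_0$ is small, since $m/K_*(m)\to0$ as $m\to0$. In both cases \eqref{Z} follows from \eqref{gap}.

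In Theorem \ref{main2}, put $\alpha=\norm{|x|^2B_\tau}_\infty/(n-2)$. By \eqref{gap} and \eqref{hardy},
\[
Z\ge\Big(a+\delta-\frac{a_1}2\Big)K_0+R-2\alpha\sqrt{K_0R}\ge\delta K_0+\big(\sqrt R-\alpha\sqrt{K_0}\big)^2\ge cK .
\]
This completes the proofs of Theorems \ref{main} and \ref{main2}.\qed

\section{Proofs of Theorems \ref{main3} and \ref{main4}}\label{S5}
In this section $A_0=0$ and $a=0$. Since $\frac2ns_c\le\sigma\le\frac2{n-2}s_c$, we may use $\sigma$ in place of $s_c$. We take $\sigma$ small, so that $\gamma\le2$ and $\nu\ge1/n$. The ratio $\kappa=K_*(m)/m$ takes every positive value, and we specify $m$ by choosing $\kappa$. Then
\begin{equation}\label{kappa}
K_*=\kappa m,\qquad \tfrac14\sigma\kappa m\le E_*\le\tfrac12\sigma\kappa m .
\end{equation}

The proof is guided by the following picture. Consider a field of strength $\Phi\le1$ varying on the unit scale. A soliton of width $\ell$ placed in the field has energy about $\sigma\ell^{-2}+\Phi^2\ell^2$ per unit mass. A narrow soliton can therefore cross the field at a cost $\sqrt\sigma\,\Phi$, while one of unit width pays $\Phi^2$. Very wide or very distant solitons hardly see the field. So when $\sqrt\sigma\ll\Phi$, there is a sphere of solitons in $\mathcal R_1$ that cannot be contracted there.

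Barycenters that record both position and scale go back to \cite{BC}. The cylinder of translations and dilations used below is as in \cite{BMRV}, and penalization of the mass appears in \cite{BES}.

\subsection{Trial Functions}
Let $\varphi$ be the positive, radial, strictly decreasing maximizer of $G_{1+4/n}$, normalized by $\norm\varphi_2=\norm{\nabla\varphi}_2=1$. It decays exponentially. Set
\[
\varphi_{y,\lambda}(x)=\sqrt{(1-\sigma)m}\;\lambda^{n/2}\varphi(\lambda(x-y)),\qquad \Theta_y(x)=\int_0^1A(y+s(x-y))\cdot(x-y)\,ds .
\]
The potential $A^y=A-\nabla\Theta_y$ is the Poincar\'e gauge centered at $y$:
\begin{equation}\label{poin}
A^y_k(x)=\int_0^1s\,(x-y)_jF_{jk}(y+s(x-y))\,ds .
\end{equation}
For $0\le t\le1$, the function $u=e^{-it\Theta_y}\varphi_{y,\lambda}$ has
\begin{equation}\label{cost}
R(u)=\norm{((1-t)A+tA^y)\varphi_{y,\lambda}}_2^2 .
\end{equation}

\begin{lemma}\label{Ltrial}
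There is $\theta=\theta(n)\in(0,\frac12)$ such that the following holds for small $\sigma$. If $u=e^{-it\Theta_y}\varphi_{y,\lambda}$ with $\lambda\le\Lambda:=\sqrt{\theta\kappa}$ and $R(u)\le E_*/2$, then $K(u)<K_*$ and $E_A[u]\le E_*/2$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\log G_p(v)$ is convex in $p$. So $\log G_p(\varphi)$ and $\log\sup G_p$ are finite convex functions on $[1,\frac{n+2}{n-2}]$. They are Lipschitz near $p=1+\frac4n$, where they agree. Hence $G_p(\varphi)\ge(1-C\sigma)\sup G_p$. With $z=K_0(u)/K_*\le\theta$, this gives $N(u)\ge(1-C\sigma)z^\sigma K_0(u)$, and therefore
\[
K_0(u)-N(u)\le\sigma K_*\,z\Big(C+\log\frac1z\Big)\le\frac{E_*}2
\]
if $\theta$ is small. Adding $R(u)$ gives the bound on $E_A$. Also $K(u)\le\theta K_*+E_*/2<K_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}: The Barrier}
The field is Lipschitz and $A\to0$ at infinity, so $F\to0$ at infinity and $|F|$ attains its maximum. Let $\Phi$ be the minimum in \eqref{strong}. After a translation, a permutation of the coordinates and a rescaling $A\mapsto\ell A(\ell\,\cdot)$, none of which affects the statement, we may assume
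\[
F_{12}(0)=\norm F_\infty=\Phi\le1,\qquad \norm{\nabla F}_\infty\le\Phi .
\]
Thus $F_{12}\ge\Phi/2$ on $\{|x|\le\frac12\}$. In this subsection and the next, $C$ and $C_j$ depend only on $n$.

By \eqref{poin}, $\norm{A^y\varphi_{y,\Lambda}}_2^2\le Cm\Phi^2/(\theta\kappa)$. We choose $\kappa=C_1\Phi/\sqrt\sigma$, with $C_1$ so large that, by \eqref{kappa},
\begin{equation}\label{top}
\norm{A^y\varphi_{y,\Lambda}}_2^2\le E_*/2\qquad\text{for all }y .
\end{equation}
Hypothesis \eqref{strong} says that $\sqrt\sigma\le\varepsilon\Phi$, where $\varepsilon=\varepsilon(n)$ is as small as we wish. Hence
\begin{equation}\label{small}
\kappa\ge C_1/\varepsilon\ge1,\qquad 2E_*\le C_1\varepsilon\Phi^2m\le m .
\end{equation}
Let $g(x)=(1-2|x|)_+$ and define the barycenter
\[
\beta(u)=(\beta'(u),\beta_0(u))=\Big(\int xg|u|^2dx,\ \int g|u|^2dx-\frac m2\Big)\in\R^n\times\R .
\]

\begin{lemma}\label{Lbar}
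If $M(u)\le m$, $K(u)\le K_*$ and $E_A[u]\le E_*$, then $\beta(u)\ne0$.
\end{lemma}

\begin{proof}
Suppose $\beta(u)=0$. There is $\delta=\delta(n)\in(0,1)$ such that every ball $B(z,\delta)$ carries mass at most $(1-\delta)m$. Indeed, a ball with more mass would give $|z|g(z)+|g(z)-\frac12|\le C\delta$, and the left side has a positive infimum over $z\in\R^n$.

Choose $\chi\in C_c^\infty(B(0,\delta))$ with $0\le\chi\le1$ and $0<\int\chi^2\le(1-\delta)^{-\frac1{3n}}\int\chi^6$. Let $w_z=\chi(\cdot-z)|u|$. Since $\kappa\ge1$, we have $K_0(w_z)\le C_2K_*$. For small $\sigma$, \eqref{GN} gives
\[
N(w_z)\le(1-\delta)^{\frac1n}C_2^\sigma K_0(w_z)\le(1-\delta)^{\frac2{3n}}K_0(w_z).
\]
We integrate in $z$, using
\[
\int N(w_z)\,dz\ge N(u)\int\chi^6,\qquad \int K_0(w_z)\,dz=K_0(u)\int\chi^2+M(u)\int|\nabla\chi|^2 .
\]
This yields $N(u)\le(1-\delta)^{\frac1{3n}}K_0(u)+Cm$. Since $K_0-N\le2E_*\le m$, we conclude that $K_0(u)\le Cm$. By \eqref{coer}, $R(u)\le2E_*$. Lemma \ref{Lflux} and \eqref{small} now give
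\[
\frac{\Phi m}4\le\int gF_{12}|u|^2dx\le C\sqrt{mR}\le C\sqrt\varepsilon\,\Phi m,
\]
which is false for small $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}: The Min-Max Argument}
Define a $C^1$ functional on $H^1$ by
\[
J(u)=E_A[u]+\Psi(M(u)),\qquad \Psi(s)=E_*\Big(\frac{(s-(1-\sigma)m)_+}{\sigma m}\Big)^2,
\]
and let $\mathcal O=\{M<m,\ K<K_*,\ J<E_*\}$. On the set $\{M\le m,\ K\le K_*\}$, \eqref{coer} shows that $J\ge E_*$ whenever $M=m$ or $K=K_*$. Hence
\begin{equation}\label{closed}
\mathcal O\cap\{J\le c\}\ \text{ is closed in $H^1$ for each }c<E_* .
\end{equation}
By Lemma \ref{Lbar}, $\beta$ does not vanish on $\mathcal O$.

\smallskip\noindent\textbf{Step 1: A sphere in $\mathcal O$.}
Let $\mathcal C=\{|y|\le Y\}\times[\lambda_0,\Lambda]$ with $\lambda_0<1<\Lambda$, and define a continuous map $h_0:\partial\mathcal C\to H^1$ by
\[
h_0(y,\lambda)=e^{-it(\lambda)\Theta_y}\varphi_{y,\lambda},\qquad t(\lambda)=\frac{\lambda-\lambda_0}{\Lambda-\lambda_0}.
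\]
We check from \eqref{cost} that $R(h_0)\le E_*/2$. On the face $\lambda=\Lambda$ this is \eqref{top}. On the face $\lambda=\lambda_0$ it holds for small $\lambda_0$, uniformly in $y$, because $A$ vanishes at infinity. With $\lambda_0$ fixed, it holds on $|y|=Y$ for large $Y$, by \eqref{poin}, the decay of $A$ and $F$, and dominated convergence. By Lemma \ref{Ltrial}, $h_0$ maps into $\mathcal O\cap\{J\le E_*/2\}$.

Since $\varphi$ is strictly decreasing, pairing $x$ with $-x$ shows that $y\cdot\beta'(h_0(y,\lambda))>0$ for $y\neq0$. Moreover $\beta_0(h_0(0,\lambda_0))<0$ for small $\lambda_0$. Also $\beta_0(h_0(0,\Lambda))>0$, because $\Lambda$ is large by \eqref{small} and $\sigma$ is small. So the linear homotopy between $\beta\circ h_0$ and $(y,\lambda)\mapsto(y,\lambda-1)$ has no zero on $\partial\mathcal C$. Thus $\beta\circ h_0$ is not null-homotopic in $\R^{n+1}\setminus\{0\}$.

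\smallskip\noindent\textbf{Step 2: The level.}
Let $\mathcal H$ be the set of continuous maps $\partial\mathcal C\to\mathcal O$ that are homotopic to $h_0$ within $\mathcal O$, and let
\[
c_*=\inf_{h\in\mathcal H}\max_{\partial\mathcal C}J\circ h\le E_*/2 .
\]
The complement of a closed ray in $\R^{n+1}$ is contractible. So the image of each $h\in\mathcal H$ contains a function with $\beta'=0$ and $\beta_0>0$. This function has $K\ge m/C$ by \eqref{hardy}, and \eqref{coer} gives $c_*>0$.

There is a sequence $v_k\in\mathcal O$ with $J(v_k)\to c_*$ and $J'(v_k)\to0$ in $H^{-1}$. Otherwise $\norm{J'}$ would be bounded below on the part of $\mathcal O$ where $J$ is close to $c_*$. The pseudo-gradient flow \cite[Chapter 2]{Wi}, which cannot leave $\mathcal O$ by \eqref{closed}, would then deform a nearly optimal $h\in\mathcal H$ below the level $c_*$.

\smallskip\noindent\textbf{Step 3: The limit.}
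We have $J'(v_k)=-\Delta_Av_k+\omega_kv_k-f(v_k)$, where $\omega_k=2\Psi'(M(v_k))$ is nonnegative and bounded. We may assume $\omega_k\to\omega\ge0$. Since $\Psi(s)\le s\Psi'(s)$,
\[
\norm{v_k}_{p+1}^{p+1}+\langle J'(v_k),v_k\rangle=K(v_k)+\omega_kM(v_k)\ge2J(v_k).
\]
Therefore $\liminf N(v_k)>0$. For large $k$ we have $v_k\in\W(m,\frac34E_*)$, and Lemma \ref{Lsplit} gives a weak limit $\phi\ne0$ of $T_k^{-1}v_k$, with $M(\phi)\le m$. By \eqref{coer}, $\limsup K(v_k)\le K_*/2$.

Suppose $|x_k|\to\infty$. Then $e^{i\omega t}\phi$ solves \eqref{NLS}. Applying \eqref{virial} to it with zero potentials and letting $\rho\to\infty$ gives $\norm{\nabla\phi}_2^2\le\gamma N(\phi)$. This contradicts \eqref{GN}, since $\norm{\nabla\phi}_2^2\le K_*/2$.

So $x_k\equiv0$, and $e^{i\omega t}\phi$ solves \eqref{emNLS}. By Lemma \ref{Lsplit}, $E_A[\phi]\le E_*(m)/2$ and $K(\phi)\le K_*(m)/2$. The theorem follows because $E_*$ and $K_*$ are decreasing.\qed

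\begin{remark}
The proof also applies at $p=1+\frac4n$. Treat $\sigma$ as a small free parameter, and put $\gamma=1+\sigma$, $m=\gamma^{-n/2}M(u_Q)$, $K_*=\kappa m$ and $E_*=\frac\sigma{2\gamma}K_*$. Then \eqref{GN} holds with $\nu=2/n$ and without its last factor, and the virial inequality in Step 3 becomes $\norm{\nabla\phi}_2^2\le N(\phi)$. Nothing else changes. Thus every field as in Theorem \ref{main3}, however weak, supports a standing wave of mass less than $M(u_Q)$. Without the field, all solutions of such mass scatter \cite{Do}.
\end{remark}

\subsection{Proof of Theorem \ref{main4}}
Constants may now depend on $A$ and $\Omega$, and $o(1)$ refers to $\sigma\to0$. Let $x_0\in\Omega$ be a zero of $F$. Let $d(x)$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Choose $0<\rho<d(x_0)/2$ so that $F\ne0$ on the compact set $\Gamma=\{|d|\le2\rho\}$, and set
\[
\chi_1=\min\{1,d_+/\rho\},\qquad \chi_2=\min\{1,d_-/\rho\},\qquad \chi_3=\min\{1,(2-|d|/\rho)_+\}.
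\]
At each point at least one $\chi_i$ equals $1$. Also $\chi_1\chi_2=0$, while $\chi_3$ and all the $\nabla\chi_i$ are supported in $\Gamma$.

By \eqref{poin}, $|A^{x_0}(x)|\le C|x-x_0|^2$. So $u_1=e^{-i\Theta_{x_0}}\varphi_{x_0,\Lambda}$ has $R(u_1)\le Cm\kappa^{-2}$. This is at most $E_*/2$ if we take $\kappa=C_1\sigma^{-1/3}$ with $C_1$ large. By Lemma \ref{Ltrial}, and since $\Lambda\to\infty$, for small $\sigma$ the function $u_1$ belongs to the open set
\[
\mathcal U=\{u:\ M(u)<m,\ K(u)<K_*,\ E_A[u]<E_*,\ M(\chi_1u)>m/2\}\subset\mathcal R_1 .
\]
It remains to show that $\mathcal U$ is invariant. The flow preserves the first three conditions, so it suffices to exclude a function $u$ that satisfies them and has $M(\chi_1u)=m/2$.

For such a function, $R\le2E_*\le\sigma\kappa m$. Apply Lemma \ref{Lflux} with $g=\zeta F_{jk}$, where $\zeta\ge0$ is a cutoff equal to $1$ on $\Gamma$, and sum over $j,k$. We get
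\[
\int_\Gamma|u|^2dx\le C\sqrt{K_*R}\le C\sqrt\sigma\,\kappa m=o(1)m .
\]
So $M(\chi_3u)=o(1)m$, while $M(\chi_2u)\le m/2$. For each fixed $\varepsilon>0$ we also have
\[
K_0(\chi_iu)\le(1+\varepsilon)\int\chi_i^2|\nabla|u||^2dx+o(1)m\le CK_* .
\]
Applying \eqref{GN} to the three pieces gives
\[
N(u)\le\sum_{i=1}^3N(\chi_iu)\le\big(2^{-1/n}(1+\varepsilon)+o(1)\big)K_0(u)+o(1)m .
\]
Fix $\varepsilon$ with $2^{-1/n}(1+\varepsilon)<1$. Since $K_0-N\le2E_*=o(1)m$, it follows that $K_0(u)=o(1)m$. But $\Omega$ is bounded, so \eqref{hardy} gives $m/2=M(\chi_1u)\le CK_0(u)$. This is a contradiction for small $\sigma$.\qed

\appendix
\section{On Short Range Potentials}\label{app}
Marzuola, Metcalfe and Tataru \cite[Section 1.3]{MMT} consider a class of operators that includes $-\Delta-i(b\cdot\nabla+\nabla\cdot b)+c$ on $\R^n$, $n\ge3$. Here $b,c$ are real and independent of time, $\sum_j\sup_{\langle x\rangle\sim2^j}\langle x\rangle|b|<\infty$, and $\langle x\rangle^2(|c|+|\operatorname{div}b|)$ is bounded and small at infinity. Such operators have no positive eigenvalues. They prove the global homogeneous and inhomogeneous Strichartz estimates on the continuous subspace, provided zero is neither an eigenvalue nor a resonance. A resonant state $v$ in their sense satisfies $\langle x\rangle^{-1}v\in L^2$.

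Under \eqref{SR}, $H$ belongs to this class with $b=A$ and $c=|A|^2+A_0$. By \eqref{a} it has no negative eigenvalues. Suppose $Hv=0$ and $\langle x\rangle^{-1}v\in L^2$. Then $v\in H^1_{loc}$ by elliptic regularity, and for the cutoff $\chi_\rho=\chi(\cdot/\rho)$,
\[
(1-a)K(\chi_\rho v)\le\langle H\chi_\rho v,\chi_\rho v\rangle=\int|\nabla\chi_\rho|^2|v|^2dx\lesssim\int_{|x|>\rho}\frac{|v|^2}{|x|^2}\,dx\to0 .
\]
By \eqref{hardy}, $v=0$. This proves \eqref{str}.

We end with two examples. The first has the form used in \cite[Appendix A]{CMR}. For $\zeta\in C_c^\infty(\R)$ and $\mu,\varepsilon>0$, let
\[
A=\mu\,\zeta(\varepsilon\log|x|)\,\frac{(-x_2,x_1,0,\dots,0)}{|x|^2}.
\]
Then $\norm{|x|^2B_\tau}_\infty=\mu\varepsilon\norm{\zeta'}_\infty$, while $\norm{|x|^2F}_\infty$ is of size $\mu$ for small $\varepsilon$. So \eqref{trap} allows fields that are arbitrarily large in the scale invariant sense.

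For the second, take any $A\in C_c^\infty$ equal to $(0,x_1|x|^2,0,\dots,0)$ near the origin. There $F_{12}=|x|^2+2x_1^2$ and $F(0)=0$, so Theorem \ref{main4} applies with $\Omega$ a small ball.

\begin{thebibliography}{99}
\bibitem{AN} T. Akahori and H. Nawa, \emph{Blowup and scattering problems for the nonlinear Schr\"odinger equations}, Kyoto J. Math. 53 (2013).
\bibitem{AHS} J. Avron, I. Herbst and B. Simon, \emph{Schr\"odinger operators with magnetic fields. I}, Duke Math. J. 45 (1978).
\bibitem{BMRV} T. Bartsch, R. Molle, M. Rizzi and G. Verzini, \emph{Normalized solutions of mass supercritical Schr\"odinger equations with potential}, Comm. Partial Differential Equations 46 (2021).
\bibitem{BC} V. Benci and G. Cerami, \emph{Existence of positive solutions of the equation $-\Delta u+a(x)u=u^{(N+2)/(N-2)}$ in $\R^N$}, J. Funct. Anal. 88 (1990).
\bibitem{BES} B. Buffoni, M. J. Esteban and E. S\'er\'e, \emph{Normalized solutions to strongly indefinite semilinear equations}, Adv. Nonlinear Stud. 6 (2006).
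\bibitem{CD} B. Cassano and P. D'Ancona, \emph{Scattering in the energy space for the NLS with variable coefficients}, Math. Ann. 366 (2016).
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CCL} J. Colliander, M. Czubak and J. Lee, \emph{Interaction Morawetz estimate for the magnetic Schr\"odinger equation and applications}, Adv. Differential Equations 19 (2014).
\bibitem{CMR} M. Czubak, I. Miller and S. Roudenko, \emph{Dichotomy results for the electromagnetic Schr\"odinger equation}, arXiv:2412.20239.
\bibitem{DT} G. Devillanova and C. Tintarev, \emph{Nonlinear Schr\"odinger equation with bounded magnetic field}, arXiv:1911.01657.
\bibitem{Di} V. D. Dinh, \emph{The 3D nonlinear Schr\"odinger equation with a constant magnetic field revisited}, arXiv:2201.02690.
\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. 285 (2015).
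\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008).
\bibitem{FGLV} L. Fanelli, V. Georgiev, S. Lucente and N. Visciglia, \emph{Scattering for the defocusing two-dimensional NLS with an Aharonov--Bohm magnetic potential}, arXiv:2611.33967.
\bibitem{FMSWZ} L. Fanelli, H. Mizutani, Y. Song, Y. Wang and J. Zheng, \emph{Scattering theory for 3D cubic damped magnetic Schr\"odinger equation}, arXiv:2608.11834.
\bibitem{FV} L. Fanelli and L. Vega, \emph{Magnetic virial identities, weak dispersion and Strichartz inequalities}, Math. Ann. 344 (2009).
\bibitem{FXC} D. Fang, J. Xie and T. Cazenave, \emph{Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation}, Sci. China Math. 54 (2011).
\bibitem{Ga} A. Garc\'ia, \emph{Magnetic virial identities and applications to blow-up for Schr\"odinger and wave equations}, J. Phys. A 45 (2012).
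\bibitem{GV} J. Ginibre and G. Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 64 (1985).
\bibitem{GR} J. M. Gon\c calves Ribeiro, \emph{Finite time blow-up for some nonlinear Schr\"odinger equations with an external magnetic field}, Nonlinear Anal. 16 (1991).
\bibitem{HR07} J. Holmer and S. Roudenko, \emph{On blow-up solutions to the 3D cubic nonlinear Schr\"odinger equation}, Appl. Math. Res. Express (2007).
\bibitem{HR08} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 282 (2008).
\bibitem{Ho} Y. Hong, \emph{Scattering for a nonlinear Schr\"odinger equation with a potential}, Commun. Pure Appl. Anal. 15 (2016).
\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).
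\bibitem{KL} T. F. Kieffer and M. Loss, \emph{Non-linear Schr\"odinger equation in a uniform magnetic field}, in Partial Differential Equations, Spectral Theory, and Mathematical Physics, EMS Press, 2021.
\bibitem{KMVZ} R. Killip, J. Murphy, M. Visan and J. Zheng, \emph{The focusing cubic NLS with inverse-square potential in three space dimensions}, Differential Integral Equations 30 (2017).
\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, \emph{Strichartz estimates and local smoothing estimates for asymptotically flat Schr\"odinger equations}, J. Funct. Anal. 255 (2008).
\bibitem{OSY} N. Okazawa, T. Suzuki and T. Yokota, \emph{Energy methods for abstract nonlinear Schr\"odinger equations}, Evol. Equ. Control Theory 1 (2012).
\bibitem{We} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).
\bibitem{Wi} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, 1996.
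\end{thebibliography}

\end{document}
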